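\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\enc}[1]{\ulcorner #1 \urcorner}

\title{The $G$-Index is Uncomputable,\\ but the Index of a Join is Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is known that one can decide whether a finite complex $X$ with a free
action of a finite group $G$ has index at most $d$, provided that
$\dim X < 2d$. We remove the bound on the dimension and determine, for every
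nontrivial $G$ and every $d$, whether the problem stays decidable. It does
exactly when $d \leqslant 1$, or $d$ is odd and $G$ has periodic cohomology
with period dividing $d+1$. In contrast, we show that the index of the join
$X * G$ is computable for every $G$. Hence the index can always be found up to
an error of one, and the lower bound on the chromatic number given by the index
of the box complex $B_0$ is computable.
\end{abstract}

\section{Introduction}

\v{C}adek, Kr\v{c}\'al and Vok\v{r}\'inek~\cite{CKV17} gave an algorithm that
decides the existence of an equivariant map between free $G$-complexes in the
stable range. A basic instance of this problem is the \emph{index}
$\ind_G X$ of a finite simplicial complex $X$ on which the finite group $G$
acts simplicially and freely. It is the least $d$ for which there is a $G$-map
from $X$ to the $(d+1)$-fold join $E_dG = G * \cdots * G$. The index is a
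standard tool of topological combinatorics~\cite{M03}, and $\ind_G X + 1$ is
the Schwarz genus of the covering $X \to X/G$~\cite{S66}. For $d \geqslant 2$,
the algorithm of~\cite{CKV17} decides $\ind_G X \leqslant d$ when
$\dim X < 2d$. Vok\v{r}\'inek~\cite{V17} went beyond the stable range for maps
into odd-dimensional spheres. He outlined an equivariant version of his
algorithm, which narrows the $\ZZ_2$-index down to two values. For larger
groups $E_dG$ is a wedge of many spheres, to which his result does not apply
directly.

Here we settle the problem for all finite groups. Call $d$ \emph{spherical}
for $G$ if $d$ is odd and $H^{d+1}(G;\ZZ)$ has an element of order $|G|$, that
is, if $d$ is odd and $G$ has periodic cohomology with period dividing
$d+1$~\cite[Section~VI.9]{B82}. For nontrivial $G$ we prove that
$\ind_G X \leqslant d$ is decidable if and only if $d \leqslant 1$ or $d$ is
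spherical. Our second result is that $\ind_G(X * G)$ is computable for every
$G$. This extends the approximation by two values to all finite groups. It also
gives an algorithm for the index of the box complex $B_0$ of a graph, one of
the lower bounds on the chromatic number studied by Matou\v{s}ek and
Ziegler~\cite{MZ04}. Daneshpajouh and Meunier~\cite{DM23} had shown that the
weaker bound given by the connectivity of $B_0$ is computable.

The negative results come from Hilbert's tenth problem, with mapping degrees as
unknowns and Whitehead products as multiplication. This encoding is due to
\v{C}adek et al.~\cite{CKMVW14}, who used it for the problem of extending a
given map; Manin~\cite{M20} later classified the targets for which that problem
is undecidable. In the extension problem the given map supplies the constant
terms of the equations. For the index no map is given, so we only obtain
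homogeneous equations and have to exclude their trivial solutions. We therefore
use Hilbert's tenth problem over $\QQ$: no algorithm decides whether a
polynomial with integer coefficients has a rational zero. This was proved in
the recent preprint~\cite{O26}, and it also follows from the Diophantine
definition of $\ZZ$ in $\QQ$ by Bhargava and Burungale~\cite{BB26}. It enters
only through the following lemma, and our algorithms do not depend on it.

A \emph{system} is a finite set of quadratic forms in $\ZZ[x_0,\dots,x_n]$. It
is \emph{solvable} if the forms have a common zero in $\ZZ^{n+1}$ with
$x_0 = 1$. It is \emph{regular} if it is solvable or has no common zero in
$\QQ^{n+1}$ with $x_0 \neq 0$.

\begin{lemma}
\label{lem:H10}
No algorithm answers all instances of the following problem:

\smallskip
\begin{tabular}{@{\quad}ll}
instance: & a regular system $S$ \\
question: & is $S$ solvable?
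\end{tabular}
\end{lemma}

\begin{proof}
Let $R \in \ZZ[t_1,\dots,t_k]$ have degree $D$, and consider the polynomial
equations
\[
b^D R(a_1/b,\dots,a_k/b) = 0 \qquad\qquad
b^2 = 1 + w_1^2 + w_2^2 + w_3^2 + w_4^2
\]
If $R$ has a rational zero then they have an integer solution: take for $b$ a
positive common denominator and apply Lagrange's four-square theorem.
Conversely, every rational solution has $b \neq 0$ and yields a rational zero
of $R$. We lower the degrees to at most two by introducing new unknowns with
equations of the form $z = xy$, which preserves both implications. Homogenizing
with $x_0$ gives a system that is regular, and that is solvable if and only if
$R$ has a rational zero.
\end{proof}

\section{Undecidability of the Index}
\label{sec:undecidability}

In this section $G$ is a nontrivial finite group and $d \geqslant 2$ is not
spherical for $G$. From a system $S$ we build a finite free $G$-complex $X_S$,
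and for regular $S$ we prove that $\ind_G X_S \leqslant d$ if and only if $S$
is solvable.

We write $E$ for $E_dG$. It has dimension $d$ and is homotopy equivalent to a
wedge of $d$-spheres. We fix a vertex $e$ and a basis $\mu_1,\dots,\mu_r$ of
the free abelian group $M = \pi_d(E) = H_d(E)$. The first step is to show that
an equivariant map cannot collapse too much of $M$. This is what excludes
trivial solutions.

\begin{lemma}
\label{lem:rank}
For every $G$-map $f \colon E \to E$ the endomorphism $f_*$ of $M$ has rank at
least one. If $d$ is odd then it has rank at least two.
\end{lemma}

\begin{proof}
The cellular chains of $E$ form an exact sequence
\[
0 \to M \to C_d \to \cdots \to C_0 \to \ZZ \to 0
\]
in which the $C_i$ are free $\ZZ G$-modules. For every subgroup $H$ of $G$, the
connecting homomorphisms in Tate cohomology give an isomorphism
\[
\ZZ/|H| = \widehat{H}^0(H;\ZZ) \cong H^{d+1}(H;M)
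\]
An equivariant cellular approximation of $f$ induces an endomorphism of the
sequence that is the identity on $\ZZ$. Hence $f_*$ induces the identity on
$H^{d+1}(H;M)$. With $L = f_*(M)$ it follows that $\ZZ/|H|$ is a direct summand
of $H^{d+1}(H;L)$. Taking $H = G$ we obtain $L \neq 0$.

Now let $d$ be odd and suppose that $L$ has rank one. If some $g \in G$ acts on
$L$ by $-1$, we take $H = \langle g \rangle$. Since $H$ is cyclic and $d+1$ is
even, $H^{d+1}(H;L)$ is a quotient of $L^H = 0$, which is impossible. So $L$ is
the trivial module $\ZZ$, and $H^{d+1}(G;\ZZ)$ has an element of order $|G|$.
This contradicts the assumption that $d$ is not spherical.
\end{proof}

The Whitehead product $\pi_d \times \pi_d \to \pi_{2d-1}$ is natural and
bilinear, and it satisfies $[u,v] = (-1)^d [v,u]$. We need two further
classical facts. If $d$ is even and $\iota$ generates $\pi_d(S^d)$, then
$[\iota,\iota]$ has Hopf invariant $\pm 2$ and hence infinite order. If
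$\iota_1$ and $\iota_2$ are the inclusions into $S^d \vee S^d$, then
$[\iota_1,\iota_2]$ has infinite order~\cite{H55}.

\begin{definition}
\label{def:X}
Let $S$ be a system in $x_0,\dots,x_n$. A \emph{block} is an index $a$ with
$1 \leqslant a \leqslant r$ if $d$ is even, and a pair $(a,b)$ with
$1 \leqslant a < b \leqslant r$ if $d$ is odd. For every block we attach new
$d$-spheres to $E$ at $e$.
\begin{itemize}
\item
If $d$ is even we attach $n$ spheres, with homotopy classes
$\alpha_1,\dots,\alpha_n$. We put $\alpha_0 = \mu_a$ and $\beta_i = \alpha_i$
for $0 \leqslant i \leqslant n$.
\item
If $d$ is odd we attach $2n$ spheres, with homotopy classes
$\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$. We put $\alpha_0 = \mu_a$ and
$\beta_0 = \mu_b$.
\end{itemize}
A form $q = \sum_{i \leqslant j} c_{ij} x_i x_j$ is encoded in the block as
\[
\enc{q} = \sum_{i \leqslant j} c_{ij} [\alpha_i,\beta_j]
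\]
The \emph{relators} of the block are the classes $\enc{q}$ with $q \in S$ and,
if $d$ is odd, also
\[
2[\alpha_0,\alpha_i] \qquad\text{and}\qquad
[\alpha_i,\beta_0] - [\alpha_0,\beta_i] \qquad\qquad
(1 \leqslant i \leqslant n)
\]
We attach a $2d$-cell along every relator of every block. Finally we attach the
translates of all new spheres and cells under $G$, so that they form free
orbits. The result is $X_S$.
\end{definition}

The complex $X_S$ is $(d-1)$-connected and has dimension $2d$. Each attaching
map is assembled from pinch maps, reflections, representatives of the $\mu_a$
and the Whitehead map $S^{2d-1} \to S^d \vee S^d$. So we can compute simplicial
approximations and attach their simplicial mapping cones, as
in~\cite{CKMVW14}. In this way we obtain $X_S$, up to $G$-homotopy equivalence,
as a finite simplicial complex with a free simplicial action.

\begin{example}
For $G = \ZZ_2$ and $d = 2$ we have $E = S^2$ and a single block. The form
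$x_1^2 - c\,x_0^2$ gives an antipodal pair of new spheres and a pair of
$4$-cells, one of which is attached along
$[\alpha_1,\alpha_1] - c\,[\alpha_0,\alpha_0]$. By the next theorem the index
is at most $2$ exactly when the integer $c$ is a square. For $n = 0$ the form
$x_0^2$ gives the complex of index $3$ that is discussed by
Csorba~\cite[Section~6]{C07}.
\end{example}

\begin{theorem}
\label{thm:reduction}
Let $S$ be a regular system. Then $\ind_G X_S \leqslant d$ if and only if $S$
is solvable.
\end{theorem}

\begin{proof}
For the if direction let $(x_0,\dots,x_n)$ be an integer zero of $S$ with
$x_0 = 1$. We take the identity on $E$ and map the spheres of each block to $E$
in such a way that
\[
\alpha_i \mapsto x_i \alpha_0 \qquad\qquad \beta_i \mapsto x_i \beta_0
\]
Then $\enc{q}$ is sent to $q(x_0,\dots,x_n)[\alpha_0,\beta_0] = 0$. If $d$ is
odd, the other relators are sent to $2x_i[\alpha_0,\alpha_0] = 0$ and
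$x_i[\alpha_0,\beta_0] - x_i[\alpha_0,\beta_0] = 0$. So the map extends over
one cell of every orbit, and equivariance determines it on the translates.

For the only-if direction let $f \colon X_S \to E$ be a $G$-map. Base points
can be ignored because $E$ is simply connected. We apply Lemma~\ref{lem:rank}
to the restriction of $f$ to $E$. Since $E$ is homotopy equivalent to a wedge
of $d$-spheres, every homomorphism from $M$ to $\ZZ$ or $\ZZ^2$ is induced by a
(non-equivariant) map from $E$ to $S^d$ or $S^d \vee S^d$.

If $d$ is even, there are an index $a$ and a map $h \colon E \to S^d$ with
$(hf)_*\mu_a \neq 0$. In the block $a$ we write
$(hf)_*\alpha_i = x_i\iota$, so that $x_0 \neq 0$. The relators vanish in
$X_S$ and hence
\[
0 = (hf)_*\enc{q} = q(x_0,\dots,x_n)\,[\iota,\iota]
\]
for all $q \in S$. Since $[\iota,\iota]$ has infinite order,
$(x_0,\dots,x_n)$ is a zero of $S$.

If $d$ is odd, there are a block $(a,b)$ and a map
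$h \colon E \to S^d \vee S^d$ such that $(hf)_*\mu_a$ and $(hf)_*\mu_b$ are
linearly independent in $\pi_d(S^d \vee S^d) = \ZZ^2$. In this block we put
$u_i = (hf)_*\alpha_i$ and $v_i = (hf)_*\beta_i$, so that
$\Delta = \det(u_0,v_0) \neq 0$. Modulo torsion we have
$[u,v] = \det(u,v)\,[\iota_1,\iota_2]$ for all $u,v \in \ZZ^2$. The relators
$2[\alpha_0,\alpha_i]$ give $\det(u_0,u_i) = 0$. Hence $u_i = x_iu_0$ with
$x_i \in \QQ$ and $x_0 = 1$. The relators
$[\alpha_j,\beta_0] - [\alpha_0,\beta_j]$ give
$\det(u_0,v_j) = \det(u_j,v_0) = x_j\Delta$. Therefore
\[
\det(u_i,v_j) = x_ix_j\Delta \qquad\qquad (0 \leqslant i,j \leqslant n)
\]
and the relator $\enc{q}$ gives $q(x_0,\dots,x_n)\Delta = 0$.

In both cases $S$ has a rational zero with $x_0 \neq 0$. Being regular, $S$ is
solvable.
\end{proof}

\begin{corollary}
\label{cor:undecidable}
If $G$ is nontrivial and $d \geqslant 2$ is not spherical for $G$, then
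$\ind_G X \leqslant d$ is undecidable, even for $(d-1)$-connected complexes of
dimension $2d$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:H10} and Theorem~\ref{thm:reduction}.
\end{proof}

By~\cite{CKV17} the dimension $2d$ cannot be lowered. The case $d = 2$ shows
that $\ind_G$ is uncomputable for every nontrivial $G$. For groups without
periodic cohomology, such as $\ZZ_p \times \ZZ_p$ and the symmetric groups of
degree at least four, the corollary applies to every $d \geqslant 2$.

\section{Joins and Periodic Groups}
\label{sec:decidability}

The existence of a $G$-map is semi-decidable by simplicial approximation, so an
algorithm only needs finite certificates for non-existence. In the previous
section the map was prevented by rational equations. We now show that, when
there are no such equations, non-existence is already visible in a target with
finite homotopy groups. The argument uses the profinite methods of Artin and
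Mazur~\cite{AM69} and Sullivan~\cite{S74}. The idea that obstructions can be
controlled by congruences also underlies the algorithms in~\cite{V17,M20}.

In this section $G$ is any finite group, $W$ is a finite free $G$-complex, and
homotopies between $G$-maps are equivariant. We write $H^*_G$ for the
cohomology of the orbit space with local coefficients in a $G$-module. Let $Y$
be a simply connected free $G$-CW complex whose homotopy groups $\pi_j$ are
finitely generated. Its equivariant Postnikov tower starts with $Y_1 = EG$, and
$Y_j \to Y_{j-1}$ is the principal $K(\pi_j,j)$-fibration induced by a $G$-map
$\kappa_j \colon Y_{j-1} \to K(\pi_j,j+1)$. Here $K(A,j)$ is the realization of
the standard simplicial abelian group, which is functorial in $A$. A $G$-map
$g \colon W \to Y_{j-1}$ lifts to $Y_j$ if and only if $g^*\kappa_j = 0$ in
$H^{j+1}_G(W;\pi_j)$. In that case $H^j_G(W;\pi_j)$ acts transitively on the
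vertical homotopy classes of lifts.

\begin{definition}
The pair $(W,Y)$ is \emph{rationally unobstructed} if $g^*\kappa_j$ has finite
order for every $j \geqslant 2$ and every $G$-map $g \colon W \to Y_{j-1}$.
\end{definition}

\begin{lemma}
\label{lem:unobstructed}
The pair $(W,Y)$ is rationally unobstructed if
\begin{enumerate}
\item $W = X * G$ for a nonempty finite free $G$-complex $X$, or
\item $Y$ is homotopy equivalent to $S^d$ with $d \geqslant 3$ odd.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $W$ is, forgetting the action, homotopy equivalent to a wedge
of $|G|-1$ copies of the suspension of $X$. It is therefore a wedge of circles
and simply connected suspensions, and the latter are rationally wedges of
spheres. So $H_{j+1}(W;\QQ)$ is spanned by spherical classes. Since
$\pi_{j+1}(Y_{j-1}) = 0$, the map $g$ vanishes on this group, and $g^*\kappa_j$
becomes zero in $H^{j+1}(W;\pi_j \otimes \QQ)$. By the transfer,
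$H^{j+1}_G(W;\pi_j) \otimes \QQ$ embeds in the latter group. Hence
$g^*\kappa_j$ has finite order.

In the second case $\pi_j$ is finite for $j \neq d$ by Serre's theorem, and
$\kappa_d$ lies in the finite group $H^{d+1}(G;\pi_d)$.
\end{proof}

\begin{lemma}
\label{lem:congruence}
For every finitely generated $G$-module $\pi$ and every $j$ there is a positive
integer $k$ with the following properties, for all positive integers $N$ and
$N'$ such that $kN$ divides $N'$.
\begin{enumerate}
\item
A class of finite order in $H^{j+1}_G(W;\pi)$ that vanishes in
$H^{j+1}_G(W;\pi/N')$ is zero.
\item
The image of $H^j_G(W;\pi/N')$ in $H^j_G(W;\pi/N)$ is contained in the image of
$H^j_G(W;\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the complex of equivariant cochains on $W$ with values in $\pi$. As
$W$ is finite and free, $C$ is finitely generated and $C/NC$ is the complex of
cochains with values in $\pi/N$. Let $k$ be the exponent of the torsion
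subgroup of $C^{j+1}/\delta C^j$. A class as in the first statement is
represented by a cocycle $N'a$. Then $a$ has finite order modulo $\delta C^j$,
so $ka \in \delta C^j$ and thus $N'a \in \delta C^j$. For the second statement
let $c \in C^j$ satisfy $\delta c = N'a$. Again $ka \in \delta C^j$, and hence
$\delta c = N\delta c'$ for some $c' \in C^j$. The cocycle $c - Nc'$ is
congruent to $c$ modulo $N$.
\end{proof}

\begin{theorem}
\label{thm:finite}
Let $(W,Y)$ be rationally unobstructed and suppose that there is no $G$-map
$W \to Y$. Then there are a connected free $G$-space $T$ with finite homotopy
groups and a $G$-map $Y \to T$ such that there is no $G$-map $W \to T$.
\end{theorem}

\begin{proof}
By induction on $j$ we construct a sequence
$T_j^1 \leftarrow T_j^2 \leftarrow \cdots$ of simply connected free $G$-spaces
with finite homotopy groups, together with compatible $G$-maps
$p_s \colon Y_j \to T_j^s$, such that
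\begin{enumerate}
\item[(a)]
$\colim_s H^*_G(T_j^s;F) \to H^*_G(Y_j;F)$ is an isomorphism for every finite
$G$-module $F$, and
\item[(b)]
for every $s$ there is $t \geqslant s$ such that, for every $G$-map
$W \to T_j^t$, the composite $W \to T_j^s$ is homotopic to $p_s g$ for some
$G$-map $g \colon W \to Y_j$.
\end{enumerate}
This suffices. Indeed, let $j \geqslant \dim W$, let $t$ be given by (b) for
$s = 1$, and put $T = T_j^t$. A $G$-map $W \to T$ would yield a $G$-map
$W \to Y_j$, and hence one to $Y$ because $Y \to Y_j$ is $(j+1)$-connected.

For $j = 1$ we take $T_1^s = EG$. Let $j \geqslant 2$ and write $\pi = \pi_j$,
$\kappa = \kappa_j$ and $T^s = T_{j-1}^s$. Replacing the $T^s$ by mapping
cylinders, we may assume that they all contain $Y_{j-1}$ as a subcomplex.
Then (a) says that
\begin{equation}
\label{eq:relative}
\colim_s H^*_G(T^s,Y_{j-1};F) = 0
\end{equation}
for finite $F$. Note that (a) and (b) are inherited by subsequences.

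We first construct $G$-maps $\lambda_s \colon T^s \to K(\pi/s!,j+1)$ such that
$\lambda_s$ extends $\kappa$ modulo $s!$, and $\lambda_{s+1}$ reduces modulo
$s!$ to the pullback of $\lambda_s$. The map $\lambda_1$ is constant. Given
$\lambda_s$, we have to lift it through the fibration
\[
K(\pi/(s+1)!,j+1) \to K(\pi/s!,j+1)
\]
with the lift prescribed on $Y_{j-1}$. The only obstruction lies in
$H^{j+2}_G(T^s,Y_{j-1};F)$, where $F = s!\,\pi/(s+1)!\,\pi$ is finite.
By~\eqref{eq:relative} it vanishes on a later term of the sequence. We discard
the terms in between and obtain $\lambda_{s+1}$. Now let $T_j^s \to T^s$ be the
principal $K(\pi/s!,j)$-fibration induced by $\lambda_s$. Reduction of
coefficients gives compatible maps $Y_j \to T_j^{s+1} \to T_j^s$.

For (a) we use that, for a finitely generated abelian group $\pi$ and finite
$F$,
\[
\colim_s H^*(K(\pi/s!,j);F) \cong H^*(K(\pi,j);F)
\]
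(see \cite[\S 6]{AM69}). All groups involved are finite in each degree. The
Serre spectral sequence of $T_j^s/G \to T^s/G$ has the second page
$H^*_G(T^s;H^*(K(\pi/s!,j);F))$. By (a) for $j-1$, and because $Y_{j-1}/G$ has
finite type, the colimit of these pages is
$H^*_G(Y_{j-1};H^*(K(\pi,j);F))$. This is the second page for
$Y_j/G \to Y_{j-1}/G$, and (a) follows by comparison.

For (b) let $s$ be given and let $k$ be as in Lemma~\ref{lem:congruence}.
Choose $u \geqslant s$ such that $k \cdot s!$ divides $u!$, and let
$t \geqslant u$ be given by (b) for $j-1$, applied to $u$. Take a $G$-map
$W \to T_j^t$ and let $f \colon W \to T_j^u$ be the composite. The projection
of $f$ to $T^u$ is homotopic to a $G$-map $g_0 \colon W \to Y_{j-1}$, regarded
as a map into $T^u$. By homotopy lifting we may assume that $f$ covers $g_0$.
Then $g_0^*\kappa$ vanishes modulo $u!$. It has finite order by assumption, so
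it is zero by Lemma~\ref{lem:congruence}(1). Hence $g_0$ has a lift
$g \colon W \to Y_j$. The maps $p_u g$ and $f$ both cover $g_0$, so they differ
by a class in $H^j_G(W;\pi/u!)$. By Lemma~\ref{lem:congruence}(2) its reduction
modulo $s!$ comes from a class in $H^j_G(W;\pi)$. After changing $g$ by that
class, $p_s g$ is homotopic to the composite of $f$ with $T_j^u \to T_j^s$.
\end{proof}

For spherical $d$ we want to replace $E_dG$ by a homotopy sphere. The following
construction goes back to Swan~\cite{S60}.

\begin{lemma}
\label{lem:swan}
If $d \geqslant 3$ is spherical for $G$, there is a free $G$-CW complex
$\Sigma \simeq S^d$ with $G$-maps $E_dG \to \Sigma$ and $\Sigma \to E_dG$.
\end{lemma}

\begin{proof}
By \cite[Theorem~4.1]{S60} there is an exact sequence
$0 \to \ZZ \to P_d \to \cdots \to P_0 \to \ZZ \to 0$ of $\ZZ G$-modules with
the $P_i$ finitely generated and projective. Let $M = H_d(E_dG)$ and let $F$ be
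the free $\ZZ G$-module of countably infinite rank. Schanuel's lemma gives
$M \oplus P \cong \ZZ \oplus P'$ with $P$ and $P'$ finitely generated and
projective. Since $F$ absorbs such summands,
$M \oplus F \cong \ZZ \oplus F$. We attach countably many free orbits of
$d$-spheres to $E_dG$, so that $\pi_d$ becomes $\ZZ \oplus F$. Then we attach
free orbits of $(d+1)$-cells along a basis of the summand $F$. The result
$\Sigma$ contains $E_dG$, is simply connected, and has the homology of $S^d$.

The boundary map $C_{d+1}(\Sigma) = F \to C_d(\Sigma)$ is split injective over
$\ZZ$. Since $G$ is finite, $F$ is coinduced, and so the map also splits over
$\ZZ G$. Hence $H^{d+1}_G(\Sigma;M) = 0$, and this group contains the only
obstruction to a $G$-map $\Sigma \to E_dG$.
\end{proof}

\begin{theorem}
\label{thm:algorithm}
There is an algorithm that, given $G$, $W$ and $d$, decides
$\ind_G W \leqslant d$ whenever $d \leqslant 1$, or $d$ is spherical for $G$,
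or $W = X * G$ for a nonempty finite free $G$-complex $X$.
\end{theorem}

\begin{proof}
For $d \leqslant 1$ we may assume that $W/G$ is connected, and we compute the
monodromy $\rho \colon \pi_1(W/G) \to G$. The index is zero if and only if
$\rho$ is trivial. The space $E_1G/G$ is a finite graph, whose free fundamental
group $\Phi$ maps onto $G$. A $G$-map $W \to E_1G$ exists if and only if $\rho$
lifts to a homomorphism into $\Phi$. A finite presentation of $\pi_1(W/G)$
turns this into a system of equations in $\Phi$ in which each unknown is
confined to a coset of a subgroup of finite index. Such cosets are rational
subsets, and solvability of equations with rational constraints in free groups
is decidable~\cite{DGH05}.

Now let $d \geqslant 2$, $E = E_dG$ and $m = \max(d,\dim W)$. After a
barycentric subdivision we regard $W$ and $E$ as free $G$-simplicial sets. A
\emph{certificate} is a finite free $G$-simplicial set $K$ such that
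\begin{itemize}
\item
every horn $\Lambda^i_l \to K$ with $i \leqslant m+1$ has a filler,
\item
there is a simplicial $G$-map $E \to K$, and
\item
there is no simplicial $G$-map $W \to K$.
\end{itemize}
These are finite conditions. The algorithm searches in parallel for a
certificate and for a simplicial $G$-map from an iterated barycentric
subdivision of $W$ to the simplicial complex $E$. The second search succeeds
exactly when $\ind_G W \leqslant d$.

If $K$ is a certificate then $\ind_G W > d$. To see this, repeatedly attach
fillers for all horns $\Lambda^i_l$ with $i \geqslant m+2$. This embeds $K$ in
a free $G$-simplicial set $K'$ that is a Kan complex and has the same simplices
as $K$ in dimensions at most $m$. A continuous $G$-map $W \to E$ would give one
to $K'$. That map is homotopic to a simplicial $G$-map, whose image lies in
$K$.

Conversely, suppose that $\ind_G W > d$. Let $Y = E$ if $W = X * G$, and
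otherwise let $Y$ be the complex $\Sigma$ of Lemma~\ref{lem:swan}. There is a
$G$-map $E \to Y$ and no $G$-map $W \to Y$. By Lemma~\ref{lem:unobstructed} and
Theorem~\ref{thm:finite} there is a connected free $G$-space $T$ with finite
homotopy groups that receives a $G$-map from $E$ but none from $W$. The
homotopy groups of $T/G$ are finite as well, so a minimal Kan complex for $T/G$
has finitely many simplices in each dimension. Its $G$-cover is a Kan complex
that models $T$, and the $(m+1)$-skeleton of this cover is a certificate.
\end{proof}

\begin{corollary}
For a nontrivial finite group $G$ and $d \geqslant 0$, the problem
$\ind_G X \leqslant d$ is decidable if and only if $d \leqslant 1$ or $d$ is
spherical for $G$.
\end{corollary}

\begin{proof}
Combine Corollary~\ref{cor:undecidable} and Theorem~\ref{thm:algorithm}.
\end{proof}

\begin{corollary}
\label{cor:join}
The number $k = \ind_G(X * G)$ is computable from $G$ and $X$, and $\ind_G X$
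is $k-1$ or $k$.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:algorithm} to $d = 0,1,\dots,\dim X + 1$. The second
claim holds because $X \subseteq X * G$ and $E_dG * G = E_{d+1}G$.
\end{proof}

Finally, let $\Gamma$ be a finite graph with at least one edge. Its box
complexes $B(\Gamma)$ and $B_0(\Gamma)$ are finite free $\ZZ_2$-complexes, and
\[
\ind_{\ZZ_2} B_0(\Gamma) + 1 \leqslant \ind_{\ZZ_2} B(\Gamma) + 2
\leqslant \chi(\Gamma)
\]
We refer to \cite{MZ04,DM23} for the definitions. Csorba~\cite{C07} proved that
$B_0(\Gamma)$ is $\ZZ_2$-homotopy equivalent to the suspension
$B(\Gamma) * \ZZ_2$. He also constructed, for every finite free $\ZZ_2$-complex
$X$, an explicit graph $\Gamma$ such that $B(\Gamma)$ is $\ZZ_2$-homotopy
equivalent to $X$. Corollaries~\ref{cor:join} and~\ref{cor:undecidable}
therefore separate the two bounds.

\begin{corollary}
The index of $B_0(\Gamma)$ is computable from $\Gamma$, whereas the index of
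$B(\Gamma)$ is not. \qed
\end{corollary}

\end{document}
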